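\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[english]{babel}
\usepackage[margin=2.8cm]{geometry}
\usepackage{mathpazo}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{natbib,url}

\newtheorem{prop}{Proposition}[section]
\newtheorem{rmq}{Remark}[section]
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]

\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Zb}{\overline{Z}}
\newcommand{\Ub}{\overline{U}}
\newcommand{\Tt}{\widetilde{T}}
\newcommand{\scal}[1]{\left\langle #1 \right\rangle}
\newcommand{\nrm}[1]{\left\| #1 \right\|}

\begin{document}
\title{Stochastic gradient estimation of the geometric median without inverse moments: sharp $L^{p}$ rates and the exact small ball condition}
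\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the stochastic gradient estimator of the geometric median $m$ of a Hilbert-valued random variable $X$, with steps of order $n^{-\alpha}$, and its average. Assuming only that $X$ does not lie on a line, we prove that the $L^p$ error of the average is at most
$K(\sqrt{p/n}+b_n+p^{2-\alpha}/n)$, where $b_n=\E[\min(1,n^{-\alpha}\|X-m\|^{-2})]$ and $K$ does not depend on $n$ or $p$. None of the three terms can be removed. In particular, the parametric rate holds as soon as $\Pb(\|X-m\|\le r)=O(r^{1/\alpha})$, and we show that no weaker condition on the law of $\|X-m\|$ on $(0,\infty)$ is sufficient. We also obtain exponential bounds for the non averaged estimator, the limits of all the moments, and a law of the iterated logarithm.
\end{abstract}

\section{Introduction}

The geometric median of a random variable $X$ is the point $m$ whose mean distance to $X$ is the smallest. It was proposed as a multivariate location parameter by \cite{Hal48}, and its existence, uniqueness and robustness in Banach spaces are studied by \cite{Kem87}. For samples that are too large to be stored, \cite{HC} estimate it with a stochastic gradient algorithm $(Z_n)$ with steps of order $n^{-\alpha}$, $1/2<\alpha<1$, and with the average $(\Zb_n)$ of the iterates, in the manner of \cite{PolyakJud92}.

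Our starting point is \cite{God16}, where the $L^p$ errors of $Z_n$ and $\Zb_n$ are shown to be of order $n^{-\alpha/2}$ and $n^{-1/2}$, with constants whose growth in $p$ is not controlled. These results are extended to locally strongly convex objectives in \cite{God19}. \cite{CCG17} give confidence balls of level $1-\delta$ around $\Zb_n$, with a radius of order $\ln(1/\delta)/\sqrt n$, from a rank that grows like a power of $1/\delta$. For the median, these works suppose that $\E[\|X-h\|^{-2}]$ is bounded in $h$. This excludes every distribution with an atom and every distribution in the plane.

Other results on averaging rely on the regularity of the objective. \cite{GP23} obtain a bound in quadratic mean with the exact leading constant, for smooth objectives in finite dimension, and \cite{CKW23} prove exponential bounds for quantiles on the real line. In $\mathbb{R}^d$, \cite{GS26} prove asymptotic normality and almost sure rates for a family of medians that contains the geometric one. Besides moments of $X$, they assume, like \cite{PolyakJud92}, that the gradient is linear near $m$ up to a remainder $O(\|h\|^{s})$ with $s\alpha>1$. Some condition of this kind is needed for general objectives: \cite{Li24} builds a strongly convex function with an irregular Hessian for which averaging misses the parametric rate. To our knowledge, the condition that is really needed for the median has not been identified.

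In this work we only suppose that $X$ does not lie on a line. We first show that this is enough for $Z_n$ to converge at the rate $n^{-\alpha/2}$, with exponential tails. Our main result is then that, for all $n\ge1$ and all $p\geq 1$,
\[
\E\left[\nrm{\Zb_n-m}^p\right]^{1/p}\le K\left(\sqrt{\frac pn}+\E\left[\min\left(1,\frac{n^{-\alpha}}{\|X-m\|^2}\right)\right]+\frac{p^{2-\alpha}}{n}\right).
\]
We complement it with lower bounds. They show that $\Pb(\|X-m\|\le r)=O(r^{1/\alpha})$ is the exact condition on the law of $\|X-m\|$ for the parametric rate. They also show that the sub-Gaussian bound $\sqrt{p/n}$, which then holds up to $p=n^{1/(3-2\alpha)}$, may fail for every larger power of $n$. Two ideas replace the induction on $p$ of \cite{God16}. The gradient is linearized with an operator that depends on the scale of the fluctuations, so that no Hessian is needed. The remainders are then controlled along the whole trajectory, instead of one iterate at a time.

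Section \ref{secdef} contains the assumption and two inequalities on the gradient, and Section \ref{secalgo} presents the algorithms. The $L^p$ bounds and their optimality are the subject of Section \ref{seclp}, and almost sure rates are deduced in Section \ref{secas}. The key lemmas are stated next to the results they serve, and all proofs are in the Appendix.

\section{Definitions and convexity properties}\label{secdef}

Let $X$ be a random variable in a separable Hilbert space $H$. A geometric median $m$ of $X$ is a minimizer of the convex function
\[
G(h):=\E\left[\|X-h\|-\|X\|\right].
\]
We make a single assumption, under which $m$ is unique \citep{Kem87}.
\begin{itemize}
\item[\textbf{(A1)}] No straight line of $H$ contains $X$ with probability one.
\end{itemize}
The second assumption of \cite{God16} is recalled for comparison only.
\begin{itemize}
\item[\textbf{(A2)}] $\sup_{h\in H}\E[\|X-h\|^{-2}]<\infty$.
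\end{itemize}
It never holds when $\dim H=2$. Indeed, by Fubini's theorem, the integral of $h\mapsto\E[\|X-h\|^{-2}]$ over a large disc is then infinite.

Put $u(x):=x/\|x\|$ for $x\neq0$, and $u(0):=0$. Then $\Phi(h):=-\E[u(X-h)]$ is a subgradient of $G$ at $h$. Let $R:=\|X-m\|$, and let $U:=u(X-m)$ on $\{R>0\}$. If $\Pb(R=0)>0$, we set $U:=\Phi(m)/\Pb(R=0)$ on $\{R=0\}$. The derivative of $G$ at $m$ in the direction $h$ is $\Pb(R=0)\|h\|+\scal{\Phi(m),h}$. As it is non-negative for all $h$, we have $\|\Phi(m)\|\le\Pb(R=0)$. Hence, in all cases,
\[
X-m=RU,\qquad \|U\|\le1,\qquad \E[U]=0 .
\]
With the notation $(U\otimes U)h=\scal{U,h}U$, we define for $\eps>0$
\[
\Gamma_\eps:=\E\left[\frac{I_H-U\otimes U}{R+\eps}\right],\qquad
\lambda:=\inf_{\|h\|=1}\scal{\Gamma_1h,h},\qquad
b(\eps):=\E\left[\min\left(1,\frac{\eps^2}{R^2}\right)\right].
\]
If $\E[R^{-1}]<\infty$, the first formula also defines $\Gamma_0$, the Hessian of $G$ at $m$, and $\Gamma_\eps\to\Gamma_0$ in operator norm by dominated convergence. The function $b$ is related to the small ball probability $F(r):=\Pb(R\le r)$ by
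\begin{equation}\label{bF}
F(\eps)\le b(\eps)=2\eps^2\int_\eps^\infty \frac{F(r)}{r^{3}}\,dr .
\end{equation}

The first lemma is a growth inequality of a known type (see \cite{HC}, \cite{MS23} and \cite{Sch23}).
\begin{lem}\label{lemdrift}
Under \textbf{(A1)}, we have $0<\lambda\le1$ and $\|\Gamma_\eps^{-1}\|_{op}\le1/\lambda$ for $0<\eps\le1$. Moreover, for all $h\in H$,
\[
\scal{\Phi(m+h),h}\ge\frac{\lambda\|h\|^2}{2\max(1,\|h\|)} .
\]
\end{lem}
The second one takes the place of Taylor's formula. It says that at the scale $\eps$, the function $\Phi$ is linear up to an error of order $b(\eps)$.
\begin{lem}\label{lemlin}
For all $\eps>0$ and $h\in H$,
\begin{align*}
\nrm{\Phi(m+h)-\Gamma_\eps h}&\le5\left(1+\|h\|^2/\eps^2\right)b(\eps),\\
\E\left[\nrm{u(X-m-h)-U}^2\right]&\le4\left(1+\|h\|^2/\eps^2\right)b(\eps).
\end{align*}
\end{lem}

\section{The algorithms}\label{secalgo}

Let $(X_n)_{n\ge1}$ be independent copies of $X$, let $(U_n)$ be the corresponding copies of $U$, and let $\F_n:=\sigma(X_1,\dots,X_n)$. The Robbins-Monro algorithm of \cite{HC} and its average are
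\[
Z_{n+1}=Z_n+\gamma_n\,u(X_{n+1}-Z_n),\qquad \Zb_n=\frac1n\sum_{k=1}^nZ_k ,
\]
where $\gamma_n=c_\gamma n^{-\alpha}$, $c_\gamma>0$ and $\alpha\in(1/2,1)$. The starting point $Z_1$ is $\F_1$-measurable, and $\|Z_1-m\|\le M$ for some constant $M$.

Let $T_n:=Z_n-m$ and $D_{n+1}:=u(X_{n+1}-Z_n)$, so that $\E[D_{n+1}|\F_n]=-\Phi(Z_n)$. Since $\|D_n\|\le1$,
\begin{equation}\label{det}
\|T_n\|\le M+\frac{c_\gamma}{1-\alpha}(n-1)^{1-\alpha}.
\end{equation}
As in \cite{Pel00} and \cite{HC}, the average will be handled through Abel's transform:
\begin{equation}\label{abel}
\sum_{k=1}^nD_{k+1}=\frac{T_{n+1}}{\gamma_n}-\frac{T_1}{\gamma_1}-\sum_{k=2}^nT_k\left(\frac1{\gamma_k}-\frac1{\gamma_{k-1}}\right),
\qquad 0\le\frac1{\gamma_k}-\frac1{\gamma_{k-1}}\le\frac1{k\gamma_k}.
\end{equation}

Throughout, $K,K_0,K_1,\dots$ are positive constants that depend only on $(\alpha,c_\gamma,\lambda,M)$, and $K$ may change from line to line. The positive constants $c$ and $C$ may also change, and may depend on the law of $X$. For $p\ge1$ we write $\|Y\|_{L^p}:=\E[\|Y\|^p]^{1/p}$.

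\section{$L^p$ rates of convergence of the algorithms}\label{seclp}

\subsection{$L^p$ rates and exponential moments of the Robbins-Monro algorithm}\label{secrm}

Set
\[
V_n:=\sqrt{1+\|T_n\|^2}-1,\qquad W_n:=\frac{\|T_n\|^2}{1+\|T_n\|^2}.
\]
\begin{theo}\label{theorm}
Under \textbf{(A1)}, for all $n\ge1$ and $p\ge1$,
\[
\E\left[\exp\left(\frac{V_n}{K\gamma_n}\right)\right]\le2
\qquad\text{and}\qquad
\nrm{Z_n-m}_{L^p}\le K\left(\sqrt{\frac p{n^\alpha}}+\frac p{n^\alpha}\right).
\]
\end{theo}
This removes \textbf{(A2)} from Theorem 4.1 of \cite{God16} and quantifies the dependence on $p$. The proof rests on the following drift inequality, in the spirit of \cite{Haj82}. Moment generating functions are also the tool of \cite{CKW23} on the real line.
\begin{lem}\label{lemstep}
Under \textbf{(A1)}, for all $k\ge1$ and $0<\theta\le\lambda/(2\gamma_k)$,
\[
\E\left[e^{\theta V_{k+1}}\big|\F_k\right]\le\exp\left(\theta\Big(V_k-\frac\lambda4\gamma_kW_k+\frac{\gamma_k^2}2\Big)\right).
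\]
\end{lem}

\subsection{$L^p$ rates and deviations of the averaged algorithm}\label{secav}

Let $\eps_n:=n^{-\alpha/2}$ and $b_n:=b(\eps_n)$. Here is our main result.
\begin{theo}\label{theoav}
Under \textbf{(A1)}, for all $n\ge1$ and $t\ge1$, with probability at least $1-e^{-t}$,
\[
\nrm{\Zb_n-m}\le K\left(\sqrt{\frac tn}+\min(b_n,\eps_n)+\frac{t^{2-\alpha}}n\right).
\]
Consequently, for all $n\ge1$ and $p\ge1$,
\[
\nrm{\Zb_n-m}_{L^p}\le K\left(\sqrt{\frac pn}+\min(b_n,\eps_n)+\frac{p^{2-\alpha}}n\right).
\]
\end{theo}
Under \textbf{(A2)} we have $b_n=O(n^{-\alpha})$, and Theorem 4.2 of \cite{God16} follows. Summing the bounds of Theorem \ref{theorm} would not give this dependence on $p$, because it would allow all the iterates to deviate together at the cost of a single deviation. The next lemma rules this out.
\begin{lem}\label{lemocc}
Under \textbf{(A1)}, for all $t\ge1$ there is an event $\Omega_t$, of probability at least $1-2e^{-t}$, on which
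\begin{gather*}
\sum_{k=1}^n\min\left(1,\|T_k\|^2\right)\le K\left(n^{1-\alpha}+t\right)\quad\text{for all }n\ge1,\\
\#\{k\geq 1:\|T_k\|>1\}\le Kt,\qquad \sup_{k\ge1}\|T_k\|\le Kt^{1-\alpha}.
\end{gather*}
\end{lem}
Together with Lemma \ref{lemlin}, it leads to a non asymptotic Bahadur representation. Let $\Ub_n:=n^{-1}\sum_{k=1}^nU_{k+1}$.
\begin{prop}\label{propbah}
Under \textbf{(A1)}, for all $n\ge1$ and $t\ge1$, with probability at least $1-e^{-t}$,
\[
\nrm{\Zb_n-m-\Gamma_{\eps_n}^{-1}\Ub_n}\le K\left(\Big(1+\frac t{n^{1-\alpha}}\Big)b_n+\frac{\sqrt t}{n^{1-\alpha/2}}+\frac{t^{2-\alpha}}n\right).
\]
\end{prop}
Since $1/\alpha<2$ and $F$ is monotone, \eqref{bF} shows that
\begin{equation}\label{equiv}
b_n=O(n^{-1/2})\iff F(r)=O(r^{1/\alpha})\ \text{ as } r\to0,
\end{equation}
and that the same equivalence holds with $o$ in place of $O$. Since $1/\alpha>1$, these conditions imply $\E[R^{-1}]<\infty$, and we can then define $\Sigma:=\Gamma_0^{-1}\E[U\otimes U]\Gamma_0^{-1}$.
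\begin{cor}\label{corav}
Suppose that \textbf{(A1)} holds.
\begin{itemize}
\item[(i)] If $F(r)=O(r^{1/\alpha})$, there is $C$ such that $\|\Zb_n-m\|_{L^p}\le C\sqrt{p/n}$ whenever $1\le p\le n^{1/(3-2\alpha)}$.
\item[(ii)] If $F(r)=o(r^{1/\alpha})$, then $\sqrt n(\Zb_n-m)$ converges in law to a centered Gaussian vector $\mathcal N$ with covariance $\Sigma$, and $\sqrt n\|\Zb_n-m\|_{L^p}\to\|\mathcal N\|_{L^p}$ for all $p\ge1$.
\end{itemize}
\end{cor}
For every $\alpha$, the corollary covers the laws in the plane with a bounded density near $m$, and the finitely supported laws that satisfy \textbf{(A1)} and do not charge $m$. In case (i), for $\delta\le 1/e$, Theorem \ref{theoav} gives confidence balls of level $1-\delta$ and radius $C\sqrt{\ln(1/\delta)/n}$ as soon as $n\ge(\ln(1/\delta))^{3-2\alpha}$. The dependence on $\delta$ of both the radius and the rank is better than in \cite{CCG17}, although we do not make $C$ explicit.

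\subsection{Optimality of the rates}\label{secopt}

The term $\sqrt{p/n}$ in Theorem \ref{theoav} is needed by Corollary \ref{corav}(ii), since $\|\mathcal N\|_{L^p}\ge c\sqrt p$. The next theorem deals with the term $b_n$ and with the conditions on $F$.
\begin{theo}\label{theolow}
Let $\dim H\ge2$ and let $F$ be the distribution function of any probability measure on $(0,\infty)$. There is a random variable $X$ satisfying \textbf{(A1)} and $\Pb(\|X-m\|\le r)=F(r)$ for all $r$, such that the following holds for all $\alpha$, $c_\gamma$ and $Z_1$ as in Section \ref{secalgo}.
\begin{itemize}
\item[(i)] If $\E[R^{-1}]<\infty$, then $\E\|\Zb_n-m\|\ge c\,(n^{-1/2}+b_n)$ for all large $n$.
\item[(ii)] $\E\|\Zb_n-m\|=O(n^{-1/2})$ if and only if $F(r)=O(r^{1/\alpha})$.
\item[(iii)] $\sqrt n(\Zb_n-m)$ is bounded in $L^2$ and converges in law to a centered Gaussian vector if and only if $F(r)=o(r^{1/\alpha})$.
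\end{itemize}
\end{theo}
For instance, if $F(r)=\min(r,1)^s$ with $1<s<1/\alpha$, the Hessian at $m$ exists and is invertible, and yet all the $L^p$ errors are of exact order $n^{-s\alpha/2}$. The theorem describes the worst case for a given law of $\|X-m\|$. It does not exclude a faster rate for particular laws of the direction $U$.

The term $p^{2-\alpha}/n$ comes from outliers among the first observations. It is sharp up to a logarithmic factor.
\begin{prop}\label{proplow}
Let $H=\mathbb R^d$, $d\ge2$, and $Z_1=0$. Suppose that the law of $X$ is invariant under orthogonal transformations, and that $\Pb(\|X\|\ge r)\ge r^{-q}$ for some $q>0$ and all large $r$. There are $c$ and $C$ such that, for all large $n$ and all $p\in[n^{1-\alpha},n]$,
\[
\nrm{\Zb_n-m}_{L^p}\ge\frac cn\left(\frac p{\ln p}\right)^{2-\alpha}-C\sqrt{\frac pn}.
\]
\end{prop}
This applies to spherical Student distributions, which satisfy \textbf{(A2)} when $d\ge3$. Thus, even under \textbf{(A2)}, the exponent $1/(3-2\alpha)$ in Corollary \ref{corav}(i) cannot be increased.

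\section{Almost sure rates of convergence}\label{secas}

Taking $t$ of order $\ln n$ in the previous bounds gives rates along the trajectory.
\begin{theo}\label{theoas}
Under \textbf{(A1)}, almost surely,
\[
\nrm{Z_n-m}=O\left(\sqrt{\frac{\ln n}{n^\alpha}}\right),\qquad
\nrm{\Zb_n-m}=O\left(\sqrt{\frac{\ln\ln n}n}+b_n\right).
\]
\end{theo}
Under the small ball condition, the constant can be identified.
\begin{cor}\label{corlil}
If \textbf{(A1)} holds and $F(r)=O(r^{1/\alpha})$, then almost surely
\[
\limsup_{n\to\infty}\sqrt{\frac n{2\ln\ln n}}\nrm{\Zb_n-m}=\|\Sigma\|_{op}^{1/2}.
\]
\end{cor}
Under \textbf{(A2)}, \cite{God16} obtains the rates $o(n^{-\beta/2})$ for $\beta<\alpha$ and $o(n^{-1/2}(\ln n)^{(1+\delta)/2})$ for $\delta>0$. In finite dimension, and under a Taylor expansion of the gradient, the logarithmic orders above are already known (see \cite{Pel00} and \cite{GS26}).

\appendix
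\section{Appendix}

\subsection{Proofs of Section \ref{secdef}}

Fix $h\ne0$, and let $y:=X-m-h=RU-h$ and $v:=u(y)$. Since $\E[U]=0$, we have $\Phi(m+h)=\E[U-v]$. Since $\|y\|=\scal{v,y}\le R-\scal{v,h}$,
\begin{equation}\label{Delta}
\Delta:=\|y\|-R+\scal{U,h}\le\scal{U-v,h}.
\end{equation}
Moreover, $\|y\|^2=R^2-2R\scal{U,h}+\|h\|^2$, whether or not $R=0$. Therefore
\[
\|y\|^2-(R-\scal{U,h})^2=\|h\|^2-\scal{U,h}^2\ge0 .
\]
It follows that $|R-\scal{U,h}|\le\|y\|\le R+\|h\|$, and factorizing the left-hand side gives
\begin{equation}\label{Delta2}
\Delta\ge\frac{\|h\|^2-\scal{U,h}^2}{2(R+\|h\|)}\ge0 .
\end{equation}

\begin{proof}[Proof of Lemma \ref{lemdrift}]
Clearly $0\le\lambda\le1$. The non-negative operator $\E[U\otimes U/(R+1)]$ has finite trace, so it is compact, and the infimum defining $\lambda$ is attained at a unit vector $e$. If $\lambda=0$, then $\scal{U,e}^2=1$ almost surely. This gives $X\in m+\mathbb Re$ and contradicts \textbf{(A1)}. For $\eps\le1$, the operator $\Gamma_\eps-\Gamma_1$ is non-negative, whence the bound on $\Gamma_\eps^{-1}$. For the last claim, take expectations in \eqref{Delta} and \eqref{Delta2}, and use $R+\|h\|\le(R+1)\max(1,\|h\|)$.
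\end{proof}

\begin{proof}[Proof of Lemma \ref{lemlin}]
Suppose first that $R>0$. From $RU=\|y\|v+h$ we get $R(v-U)=(R-\|y\|)v-h$, so that
\begin{equation}\label{lip}
\|v-U\|\le2\|h\|/R .
\end{equation}
The same identity gives $R(v-U)+(I_H-U\otimes U)h=-\Delta v+\scal{U,h}(v-U)$. By \eqref{Delta}, \eqref{Delta2} and \eqref{lip}, each term on the right has norm at most $2\|h\|^2/R$. Hence
\begin{equation}\label{taylor}
\nrm{U-v-\frac{(I_H-U\otimes U)h}R}\le\frac{4\|h\|^2}{R^2}.
\end{equation}
Inequalities \eqref{lip} and \eqref{taylor} are trivially true for $h=0$ as well. Let $q:=\|h\|/\eps$ and consider the vector
\[
U-v-\frac{(I_H-U\otimes U)h}{R+\eps}.
\]
If $R>\eps$, its norm is at most $(4q^2+q)\eps^2/R^2$, by \eqref{taylor} and $R^{-1}-(R+\eps)^{-1}\le\eps/R^2$. If $0\le R\le\eps$, its norm is at most $2+q$. In both cases it is at most $5(1+q^2)\min(1,\eps^2/R^2)$. Likewise, $\|v-U\|^2\le4(1+q^2)\min(1,\eps^2/R^2)$, by \eqref{lip} and $\|v-U\|\le2$. We conclude by taking expectations.
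\end{proof}

\subsection{Proofs of Section \ref{secrm}}

We pass from tails to moments with the following elementary fact.
\begin{lem}\label{lemtail}
Let $f$ be a finite sum of functions $t\mapsto at^{\beta}$ with $a>0$ and $0\le\beta\le2$. If $Y\ge0$ and $\Pb(Y>f(t))\le e^{-t}$ for all $t\ge1$, then $\|Y\|_{L^p}\le5f(p)$ for all $p\ge1$.
\end{lem}
\begin{proof}
For $s\ge1$ we have $f(ps)\le s^2f(p)$, so $\Pb(Y>s^2f(p))\le e^{-ps}$. Thus $\E[(Y/f(p))^p]\le1+\int_0^\infty2ps^{2p-1}e^{-ps}ds\le1+4^p$.
\end{proof}

We will also use the relations
\begin{equation}\label{VW}
\begin{gathered}
V_k\le\|T_k\|\le1+V_k,\qquad \|T_k\|^2=V_k(2+V_k),\\
W_k=1-\frac1{(1+V_k)^{2}}\ge\frac{V_k}{1+V_k}\ge\frac{\min(V_k,1)}2 .
\end{gathered}
\end{equation}

\begin{proof}[Proof of Lemma \ref{lemstep}]
The Hessian of $h\mapsto\sqrt{1+\|h\|^2}$ is at most $I_H$. Hence
\[
V_{k+1}\le V_k+\gamma_kY+\frac{\gamma_k^2}2,\qquad Y:=\frac{\scal{T_k,D_{k+1}}}{\sqrt{1+\|T_k\|^2}} .
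\]
We have $|Y|\le\sqrt{W_k}$, and $\E[Y|\F_k]\le-\lambda W_k/2$ by Lemma \ref{lemdrift}. With $s:=\theta\gamma_k\le\lambda/2$, Hoeffding's lemma gives
\[
\E[e^{sY}|\F_k]\le\exp\left(-s\lambda W_k/2+s^2W_k/2\right)\le\exp(-s\lambda W_k/4).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorm}]
Let $\mu:=\lambda/32$, and choose $\tau\in(0,1/4]$ such that $\tau^{1-\alpha}\le(1-\alpha)\mu/8$. Fix $n$ and put $j:=\lceil\tau n\rceil$. By \eqref{det}, we may suppose that $n$ is large enough to have $j\le n/2$ and $\gamma_j\le\mu$. Set
\[
\theta:=\frac\lambda{2\gamma_j},\qquad x_*:=\frac{\gamma_j}\mu\le1,\qquad x_k:=\frac{\ln\E[e^{\theta V_k}]-1}\theta\quad(k\ge j).
\]

\textbf{Step 1: A deterministic recursion.}
By definition of $x_k$,
\[
\E\left[e^{\theta V_k}\one_{\{V_k\le x_k\}}\right]\le e^{\theta x_k}\le\tfrac12\E\left[e^{\theta V_k}\right].
\]
On $\{V_k>x_k\}$, \eqref{VW} gives $\frac\lambda4\theta\gamma_kW_k\ge z$, where $z:=\frac\lambda8\theta\gamma_k\min(x_k^+,1)\in[0,1]$. By Lemma \ref{lemstep},
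\[
\E\left[e^{\theta V_{k+1}}\right]\le e^{\theta\gamma_k^2/2}\,\frac{1+e^{-z}}2\,\E\left[e^{\theta V_k}\right]\le e^{\theta\gamma_k^2/2-z/4}\,\E\left[e^{\theta V_k}\right].
\]
Since $\gamma_k\le\mu x_*$, this yields
\begin{equation}\label{rec}
x_{k+1}\le x_k-\mu\gamma_k\left(\min(x_k^+,1)-\frac{x_*}2\right).
\end{equation}

\textbf{Step 2: Solving the recursion.}
The right-hand side of \eqref{rec} is non-decreasing in $x_k$, because $\mu\gamma_k\le1$. So $x_k\le x_*$ implies $x_{k+1}\le x_*$. If $x_k>x_*$, the bracket in \eqref{rec} is at least $\frac12\min(x_k,1)$. In both cases, $d_k:=(x_k-x_*)^+$ satisfies
\[
d_{k+1}\le d_k-\frac\mu2\gamma_k\min(d_k,1).
\]
Let $g(x):=e^x-1$. On $(0,\infty)$, the function $(\ln g)'(x)=1/(1-e^{-x})$ is decreasing and at least $1/\min(x,1)$. Therefore $g(d_{k+1})\le e^{-\mu\gamma_k/2}g(d_k)$. By \eqref{det} and the choice of $\tau$, we have $d_j\le M+\mu n\gamma_n/8$. Also $\sum_{k=j}^{n-1}\gamma_k\ge n\gamma_n/2$. Hence
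\[
d_n\le g(d_n)\le\exp\left(M-\mu n\gamma_n/8\right)\le K\gamma_n .
\]

\textbf{Step 3: Conclusion.}
We have $\theta x_*=16$ and $\lambda\tau^\alpha/2\le\theta\gamma_n\le\lambda/2$. Thus $\ln\E[e^{\theta V_n}]\le17+\theta d_n\le K$, and Jensen's inequality gives the first claim. By Markov's inequality and Lemma \ref{lemtail},
\begin{equation}\label{Vp}
\|V_n\|_{L^p}\le Kp\gamma_n .
\end{equation}
The second claim follows, since $\|T_n\|\le\sqrt{2V_n}+V_n$.
\end{proof}

\subsection{Proofs of Section \ref{secav}}

We recall the Bernstein inequality that follows from Theorem 3.4 of \cite{Pin94}.
\begin{lem}\label{lempin}
Let $(\xi_{k+1})_{1\le k\le n}$ be martingale differences in $H$ such that, almost surely, $\|\xi_{k+1}\|\le a$ and $\sum_{k=1}^n\E[\|\xi_{k+1}\|^2|\F_k]\le\sigma^2$, where $a$ and $\sigma$ are constants. Then, for all $r>0$,
\[
\Pb\left(\Big\|\sum_{k=1}^n\xi_{k+1}\Big\|\ge r\right)\le2\exp\left(-\frac{r^2}{2(\sigma^2+ar/3)}\right).
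\]
\end{lem}
As $\|\Ub_n\|\le1$, it implies that
\begin{equation}\label{Utail}
\Pb\left(\|\Ub_n\|>3\sqrt{t/n}\right)\le e^{-t}\qquad\text{for all }t\ge1 .
\end{equation}

\begin{proof}[Proof of Lemma \ref{lemocc}]
We sum the one-step inequalities divided by $\gamma_k$, as is classical in stochastic convex optimization, and we absorb the variation of the steps in the drift.

\textbf{Step 1: The event $\Omega_t$.}
By Theorem \ref{theorm}, $\Pb(V_k>K\gamma_k(t+\ln(4k^2)))\le e^{-t}/(2k^2)$. So, with probability at least $1-e^{-t}$,
\begin{equation}\label{E1}
V_k\le K_1\gamma_k(t+\ln k)\qquad\text{for all }k\ge1 .
\end{equation}
Choose $K_0$ such that, for all $t\ge 1$ and all $k\ge j:=\lceil K_0t\rceil$,
\begin{equation}\label{defj}
\frac1{k\gamma_k}+K_1\frac{t+\ln k}k\le\frac\lambda8 .
\end{equation}
For $n\ge j$, let
\[
L_n:=\sum_{k=j}^n\left(\frac{V_{k+1}-V_k}{\gamma_k}+\frac\lambda4W_k-\frac{\gamma_k}2\right).
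\]
Lemma \ref{lemstep} with $\theta=\lambda/(2\gamma_k)$ shows that $(e^{\lambda L_n/2})$ is a supermartingale for $(\F_{n+1})$, with mean at most one. By the maximal inequality, $\sup_nL_n\le2t/\lambda$ with probability at least $1-e^{-t}$. Let $\Omega_t$ be the event where this bound and \eqref{E1} both hold. From now on we work on $\Omega_t$.

\textbf{Step 2: The first bound.}
For $k>j$, by \eqref{abel}, \eqref{VW}, \eqref{E1} and \eqref{defj},
\[
V_k\left(\frac1{\gamma_k}-\frac1{\gamma_{k-1}}\right)\le W_k\frac{1+V_k}{k\gamma_k}\le\frac\lambda8W_k .
\]
A summation by parts in $L_n$ then gives
\[
\frac\lambda8\sum_{k=j}^nW_k\le L_n+\frac{V_j}{\gamma_j}+\frac12\sum_{k=j}^n\gamma_k\le\frac{2t}\lambda+K_1(t+\ln j)+Kn^{1-\alpha}.
\]
Since $\sum_{k<j}W_k\le K_0t$ and $\min(1,\|T_k\|^2)\le2W_k$, the first bound holds for all $n$.

\textbf{Step 3: The other two bounds.}
By \eqref{E1}, there is $K_2$ such that $\|T_k\|\le1$ for all $k\ge N:=\lceil K_2t^{1/\alpha}\rceil$. The first bound with $n=N$ gives
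\[
\#\{k:\|T_k\|>1\}\le K\left(t^{(1-\alpha)/\alpha}+t\right)\le Kt,
\]
because $\alpha>1/2$. Finally, $\|T_k\|\le Kt^{1-\alpha}$ follows from \eqref{det} when $k\le t$, and from \eqref{VW} and \eqref{E1} when $k>t$.
\end{proof}

In the next two proofs, $\Tt_k:=T_k\one_{\{\|T_k\|\le1\}}$. By Lemma \ref{lemocc},
\begin{equation}\label{far}
\sum_{k\ge1}\|T_k-\Tt_k\|\le Kt^{2-\alpha}\qquad\text{on }\Omega_t .
\end{equation}

\begin{proof}[Proof of Proposition \ref{propbah}]
Fix $n$. For $k\le n$, let
\[
\delta_k:=\Phi(Z_k)-\Gamma_{\eps_n}\Tt_k,\qquad \eta_{k+1}:=D_{k+1}-U_{k+1}+\Phi(Z_k).
\]
The $\eta_{k+1}$ are martingale differences of norm at most $3$, and
\begin{equation}\label{dec}
\Gamma_{\eps_n}\sum_{k=1}^n\Tt_k-n\Ub_n=-\sum_{k=1}^n\delta_k+\sum_{k=1}^n\eta_{k+1}-\sum_{k=1}^nD_{k+1}.
\end{equation}
We bound the three sums on the right in turn.

\textbf{Step 1: The linearization error.}
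Let $Q_k:=(1+n^\alpha\|\Tt_k\|^2)b_n+\one_{\{\|T_k\|>1\}}$. We have
\[
\|\delta_k\|\le5Q_k,\qquad \E\left[\|\eta_{k+1}\|^2|\F_k\right]\le\E\left[\|D_{k+1}-U_{k+1}\|^2|\F_k\right]\le4Q_k .
\]
This is Lemma \ref{lemlin} when $\|T_k\|\le1$, and it is obvious otherwise. On $\Omega_t$,
\[
\sum_{k=1}^nQ_k\le\kappa:=K_3\left((n+n^\alpha t)b_n+t\right),
\]
so that $\|\sum_{k\le n}\delta_k\|\le5\kappa$.

\textbf{Step 2: The martingale term.}
Let $\xi_{k+1}:=\eta_{k+1}\one_{\{Q_1+\dots+Q_k\le\kappa\}}$. The indicator is $\F_k$-measurable, so Lemma \ref{lempin} applies with $a=3$ and $\sigma^2=4\kappa$. It gives $\|\sum_{k\le n}\xi_{k+1}\|\le4\kappa+4t$ with probability at least $1-2e^{-t}$. On $\Omega_t$, we have $\xi_{k+1}=\eta_{k+1}$ for all $k\le n$.

\textbf{Step 3: The sum of the directions.}
By \eqref{det}, $\|T_k\|\le Kk\gamma_k$. Hence \eqref{abel} gives
\[
\Big\|\sum_{k=1}^nD_{k+1}\Big\|\le K\left(1+\#\{k:\|T_k\|>1\}\right)+Y,\qquad Y:=\frac{\|T_{n+1}\|}{\gamma_n}+\sum_{k=2}^n\frac{\|\Tt_k\|}{k\gamma_k}.
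\]
The first term is at most $Kt$ on $\Omega_t$. Since $\|\Tt_k\|^2\le3V_k$, \eqref{Vp} gives $\|\Tt_k\|_{L^t}\le K\sqrt{t\gamma_k}$. With Theorem \ref{theorm} and Minkowski's inequality, we get $\|Y\|_{L^t}\le K(\sqrt t\,n^{\alpha/2}+t)$. By Markov's inequality, $Y\le e\|Y\|_{L^t}$ with probability at least $1-e^{-t}$.

\textbf{Step 4: Conclusion.}
Apply $n^{-1}\Gamma_{\eps_n}^{-1}$ to \eqref{dec}, and use Lemma \ref{lemdrift}, \eqref{far} and $t\le t^{2-\alpha}$. The stated bound then holds with probability at least $1-5e^{-t}$. It remains to replace $t$ by $3t$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theoav}]
On $\Omega_t$, by \eqref{far} and the Cauchy-Schwarz inequality,
\[
\nrm{\Zb_n-m}\le\Big(\frac1n\sum_{k=1}^n\|\Tt_k\|^2\Big)^{1/2}+\frac{Kt^{2-\alpha}}n\le K\left(\eps_n+\sqrt{\frac tn}+\frac{t^{2-\alpha}}n\right).
\]
This is the required bound if $\eps_n\le b_n$. It is also enough if $t\ge n^{1-\alpha}$, since then $\eps_n\le\sqrt{t/n}$. In the remaining case, $b_n<\eps_n$ and $t<n^{1-\alpha}$, and the bound follows from Proposition \ref{propbah}, \eqref{Utail} and $n^{\alpha/2-1}\le n^{-1/2}$. In each case the exceptional probability is at most $2e^{-t}$, and we replace $t$ by $2t$. Lemma \ref{lemtail} gives the bound in $L^p$.
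\end{proof}

\begin{proof}[Proof of Corollary \ref{corav}]
Point (i) follows from Theorem \ref{theoav} and \eqref{equiv}, because $p^{2-\alpha}/n\le\sqrt{p/n}$ when $p^{3-2\alpha}\le n$. Next, Proposition \ref{propbah} and Lemma \ref{lemtail} show that, under \textbf{(A1)} and for each fixed $p$,
\begin{equation}\label{bahp}
\nrm{\Zb_n-m-\Gamma_{\eps_n}^{-1}\Ub_n}_{L^p}=O(b_n)+o(n^{-1/2}).
\end{equation}
In case (ii), $b_n=o(n^{-1/2})$ and $\Gamma_{\eps_n}^{-1}\to\Gamma_0^{-1}$ in operator norm. The sequence $\sqrt n\,\Ub_n$ is bounded in every $L^p$, by \eqref{Utail}. It converges in law to $\Gamma_0\mathcal N$, by the central limit theorem for square integrable i.i.d.\ variables in a Hilbert space \citep[Chapter 10]{LT91}. The convergence in law follows, and uniform integrability gives the convergence of the moments.
\end{proof}

\subsection{Proofs of Section \ref{secopt}}

\begin{proof}[Proof of Theorem \ref{theolow}]
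We put the observations that are closest to the median on a half-line. The error of linearization that they produce then has a constant sign.

\textbf{Step 1: The construction.}
Let $e_1,e_2$ be orthonormal, and write $h_i:=\scal{h,e_i}$. Let $\zeta$ be uniform on $(0,1)$, let $R:=F^{-1}(\zeta)$ where $F^{-1}$ is the quantile function, and let $A:=\{\zeta\le1/4\}$. On $A$, set $U:=e_1$. On $A^c$, draw $U$ uniformly in $\{-e_1,e_2,-e_2\}$, independently of $\zeta$. Then $X:=RU$ satisfies \textbf{(A1)}. Since $\E[U]=0$, its median is $m=0$. Moreover, $\E[\scal{U,e_i}^2]=1/2$ for $i=1,2$.

On $A^c$ we have $R\ge F^{-1}(1/4)>0$. Applying \eqref{taylor} on this event, we obtain
\begin{equation}\label{phi1}
\scal{\Phi(h),e_1}=S(h)+ah_1+\rho(h),\qquad|\rho(h)|\le C\|h\|^2,
\end{equation}
where $a:=\frac23\E[R^{-1}\one_{A^c}]\in(0,\infty)$ and
\[
S(h):=\E\left[\left(1-\scal{u(Re_1-h),e_1}\right)\one_A\right]\in[0,1].
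\]
Let $v:=u(Re_1-h)$. If $R\le h_1$, then $1-v_1\ge1$. Also, for every $\eps>0$,
\[
1-v_1\ge\frac{v_2^2}2\ge\frac{h_2^2}{2(R+\|h\|)^2}\ge\frac{h_2^2}{2(\eps+\|h\|)^2}\min\left(1,\frac{\eps^2}{R^2}\right).
\]
For every non-negative and non-increasing $f$, we have $\E[f(R)\one_A]\ge\frac14\E[f(R)]$. Hence
\begin{equation}\label{Slow}
S(h)\ge\frac{F(h_1)}4\qquad\text{and}\qquad S(h)\ge\frac{h_2^2\,b(\eps)}{8(\eps+\|h\|)^2}.
\end{equation}

Let $y_k:=\scal{Z_k,e_1}$ and $\overline y_n:=\scal{\Zb_n,e_1}$. By Theorem \ref{theorm}, $\|Z_k\|_{L^p}=O(\eps_k)$ for each $p$. Thus $\sum_{k\le n}\E|\rho(Z_k)|=O(n^{1-\alpha})$, and \eqref{abel} gives
\[
\sum_{k=1}^n\E[\Phi(Z_k)]=-\sum_{k=1}^n\E[D_{k+1}]=O(n^{\alpha/2}).
\]
With \eqref{phi1}, we get
\begin{equation}\label{bias}
-a\,\E[\overline y_n]=\frac1n\sum_{k=1}^n\E[S(Z_k)]+o(n^{-1/2}).
\end{equation}
Finally, Lemma \ref{lemlin} gives $\E\|D_{k+1}-U_{k+1}\|^2=O(b_k)$, and $b_k\to0$ because $R>0$. So, for $i=1,2$ and all large $k$,
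\begin{equation}\label{noise}
\E\left[\scal{D_{k+1},e_i}^2\right]\ge1/4 .
\end{equation}

\textbf{Step 2: Proof of (i).}
By \eqref{lip}, $\|\Phi(h)\|\le2\E[R^{-1}]\|h\|$. Let $z_k:=\scal{Z_k,e_2}$ and $s_k:=\E[z_k^2]$. Expanding $z_{k+1}^2$ and using the Cauchy-Schwarz inequality and \eqref{noise}, we find $C_0>0$ and $k_0$ such that, for $k\ge k_0$, we have $C_0\gamma_k\le1$ and
\[
s_{k+1}\ge s_k-C\gamma_k\sqrt{s_k\gamma_k}+\frac{\gamma_k^2}4\ge(1-C_0\gamma_k)s_k+\frac{\gamma_k^2}8 .
\]
It follows that, for large $n$,
\[
s_n\ge\frac{\gamma_n}8\sum_{k=k_0}^{n-1}\gamma_k\prod_{i=k+1}^{n-1}(1-C_0\gamma_i)=\frac{\gamma_n}{8C_0}\Big(1-\prod_{i=k_0}^{n-1}(1-C_0\gamma_i)\Big)\ge c\,\eps_n^2 .
\]
By the Cauchy-Schwarz inequality again, for large $k$,
\[
\E\left[\frac{z_k^2}{(\eps_k+\|Z_k\|)^2}\right]\ge\frac{s_k^2}{\E[z_k^2(\eps_k+\|Z_k\|)^2]}\ge c ,
\]
and \eqref{Slow} gives $\E[S(Z_k)]\ge cb_k$. Since $(b_k)$ is non-increasing, \eqref{bias} yields
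\begin{equation}\label{bias2}
\E\|\Zb_n\|\ge-\E[\overline y_n]\ge cb_n-o(n^{-1/2}).
\end{equation}
On the other hand, $\E\|\Gamma_{\eps_n}^{-1}\Ub_n\|\ge\E\|\Ub_n\|/\E[R^{-1}]\ge cn^{-1/2}$ for large $n$, by the central limit theorem. So \eqref{bahp} gives $\E\|\Zb_n\|\ge cn^{-1/2}-Cb_n$ for large $n$. Adding a small multiple of this inequality to \eqref{bias2} proves (i).

\textbf{Step 3: Proof of (ii).}
The condition is sufficient by Corollary \ref{corav}. Conversely, suppose that $\E\|\Zb_n\|=O(n^{-1/2})$. We no longer assume that $\E[R^{-1}]$ is finite. Let $J$ be uniform on $\{n+1,\dots,2n\}$ and independent of the sample. By the assumption and \eqref{bias},
\begin{equation}\label{J}
\E[y_J]=2\E[\overline y_{2n}]-\E[\overline y_n]=O(n^{-1/2}),\qquad\E[S(Z_J)]=O(n^{-1/2}).
\end{equation}
Now sum over $n<k\le2n$ the identity
\[
\frac{\E[y_{k+1}^2]-\E[y_k^2]}{\gamma_k}=-2\E\left[y_k\scal{\Phi(Z_k),e_1}\right]+\gamma_k\E\left[\scal{D_{k+1},e_1}^2\right].
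\]
Since $\E[y_k^2]=O(\gamma_k)$, a summation by parts shows that the left-hand sides add up to $O(1)$. By \eqref{noise} and \eqref{phi1}, for large $n$,
\[
c\,\eps_n^2\le\E\left[y_J\scal{\Phi(Z_J),e_1}\right]\le\E\left[|y_J|S(Z_J)\right]+a\E[y_J^2]+O(\eps_n^3).
\]
Choose $p$ such that $1-1/p>\alpha$. As $0\le S\le1$, H\"older's inequality and \eqref{J} give
\[
\E\left[|y_J|S(Z_J)\right]\le\|y_J\|_{L^p}\,\E[S(Z_J)]^{1-1/p}=o(\eps_n^2).
\]
Therefore $\E[y_J^2]\ge c\eps_n^2$. Since $\E[y_J^4]=O(\eps_n^4)$, H\"older's inequality gives $\E|y_J|\ge c\eps_n$. Since $\E[y_J]=o(\eps_n)$, we deduce that $\E[y_J^+]\ge c\eps_n$. By the Paley-Zygmund inequality, there is $c_1>0$ such that $\Pb(y_J\ge c_1\eps_n)\ge c_1$ for large $n$. With \eqref{Slow} and \eqref{J},
\[
\frac{c_1}4F(c_1\eps_n)\le\E[S(Z_J)]=O(n^{-1/2})=O(\eps_n^{1/\alpha}).
\]
As $F$ is monotone and $\eps_{n+1}/\eps_n\to1$, we conclude that $F(r)=O(r^{1/\alpha})$.

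\textbf{Step 4: Proof of (iii).}
The condition is sufficient by Corollary \ref{corav}. Conversely, boundedness in $L^2$ and (ii) give $F(r)=O(r^{1/\alpha})$. So $\E[R^{-1}]<\infty$, and \eqref{bias2} holds. The limit law is centered, so $\sqrt n\,\E[\overline y_n]\to0$ by uniform integrability. Hence $b_n=o(n^{-1/2})$, that is, $F(r)=o(r^{1/\alpha})$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{proplow}]
Here \textbf{(A1)} holds and $m=0$. Fix a unit vector $e_1$, and let $y_k:=\scal{Z_k,e_1}$ and $\ell:=\lfloor p/\ln p\rfloor$. For large $n$, the integer $\ell$ is large and $\ell\le n$. Consider the event
\[
B:=\left\{\|X_k\|\ge\ell\text{ and }\scal{U_k,e_1}\ge1/2\text{ for all }2\le k\le\ell\right\}.
\]
By symmetry, $\Pb(B)\ge(c\ell^{-q})^{\ell}\ge e^{-C_1p}$ for some constant $C_1>0$. On $B$, for $k<\ell$, \eqref{lip} and \eqref{det} give $\|D_{k+1}-U_{k+1}\|\le K\ell^{-\alpha}\le1/4$. Hence $y_k\ge(k-1)\gamma_\ell/4$ for $k\le\ell$, and
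\begin{equation}\label{early}
\sum_{k=1}^\ell y_k\ge c\,\ell^{2-\alpha}\qquad\text{on }B .
\end{equation}

We now check that the later iterates do not cancel this sum. By symmetry and Lemma \ref{lemdrift}, $\Phi(h)$ is a non-negative multiple of $h$. The function $f(x):=\min(x,0)^2$ satisfies $f(x+s)\le f(x)+f'(x)s+s^2$, and $f'(y_k)\scal{\Phi(Z_k),e_1}\ge0$. So $f(y_k)+\sum_{i\ge k}\gamma_i^2$ is a non-negative supermartingale. On $B$, its value at time $\ell$ is $\sum_{i\ge\ell}\gamma_i^2\le1/2$. By the maximal inequality, conditionally on $\F_\ell$, the event $B':=B\cap\{\inf_{k\ge\ell}y_k\ge-1\}$ has probability at least $e^{-C_1p}/2$.

Take $t:=C_1p+\ln8$, so that $\Pb(B'\cap\Omega_t)\ge e^{-C_1p}/4$. On $B'\cap\Omega_t$, Lemma \ref{lemocc} and $p\ge n^{1-\alpha}$ give
\[
\sum_{k=\ell+1}^ny_k\ge-\sum_{k=1}^n\min(1,\|Z_k\|)\ge-\sqrt{Kn(n^{1-\alpha}+t)}\ge-C\sqrt{np}.
\]
With \eqref{early}, we get $\|\Zb_n\|\ge c\ell^{2-\alpha}/n-C\sqrt{p/n}$ on this event. The result follows, since $\Pb(B'\cap\Omega_t)^{1/p}\ge e^{-C_1}/4$.
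\end{proof}

\subsection{Proofs of Section \ref{secas}}

We use the law of the iterated logarithm in Hilbert spaces \citep[Chapter 8]{LT91}: if $(Y_k)$ are centered, bounded and i.i.d.\ in $H$, then almost surely
\[
\limsup_{n\to\infty}\frac{\|Y_1+\dots+Y_n\|}{\sqrt{2n\ln\ln n}}=\nrm{\E[Y_1\otimes Y_1]}_{op}^{1/2}.
\]

\begin{proof}[Proof of Theorem \ref{theoas}]
By Theorem \ref{theorm} and the Borel-Cantelli lemma, $V_n=O(\gamma_n\ln n)$ almost surely, and the first claim follows from \eqref{VW}. In the same way, Proposition \ref{propbah} with $t=2\ln n$ gives
\begin{equation}\label{bahas}
\nrm{\Zb_n-m-\Gamma_{\eps_n}^{-1}\Ub_n}=O(b_n)+o(n^{-1/2})\qquad a.s.
\end{equation}
The second claim follows from $\|\Gamma_{\eps_n}^{-1}\|_{op}\le1/\lambda$ and the law of the iterated logarithm for $(U_{k+1})$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corlil}]
By \eqref{equiv}, the right-hand side of \eqref{bahas} is $O(n^{-1/2})$. Since $\Gamma_{\eps_n}^{-1}\to\Gamma_0^{-1}$ in operator norm, we have almost surely
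\[
\Zb_n-m=\Gamma_0^{-1}\Ub_n+o\left(\sqrt{\ln\ln n/n}\right).
\]
We conclude with the law of the iterated logarithm for $Y_k=\Gamma_0^{-1}U_{k+1}$, whose covariance is $\Sigma$.
\end{proof}

\end{document}
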